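\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem{oss}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\h}{\mathbf{h}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}_C}

\begin{document}

\title{\textbf{A short proof of the regularity of calibrated integral cycles in contact $5$-manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}: \textit{Let $J$ be an almost complex structure on the horizontal distribution of a contact manifold $(\mathcal{M}^5,\alpha)$, with $d\alpha(v,Jv)=0$. Bellettini proved that integral $2$-cycles with $J$-invariant, positively oriented tangent planes are smooth Legendrian curves away from isolated points. We give a short proof, based on Stokes' theorem on the product of the cycle with itself. From the regularity theory of varifolds it needs only the monotonicity formula and Allard's theorem. The same proof covers all semi-calibrated integral $2$-cycles.}

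\section{Introduction}

By a theorem of King \cite{K}, an integral cycle in a complex manifold whose tangent planes are complex lines is a sum of holomorphic curves, so its singular points are isolated. The calibrated geometries of Harvey and Lawson \cite{HL} lead to the same regularity question in situations where no holomorphic functions are available. It has been answered by two methods.

The first method intersects the cycle with families of smooth submanifolds that meet it positively. It was developed for pseudo-holomorphic cycles by Taubes \cite{Ta} in dimension $4$, and by Rivi\`ere and Tian \cite{RT} in any dimension under a local symplectic assumption. Bellettini and Rivi\`ere \cite{BR} adapted it to Special Legendrian cycles in $S^5$. Bellettini \cite{B1} then constructed the foliations that allow the argument of \cite{BR} to be run in a contact $5$-manifold. That argument goes through the uniqueness of tangent cones, a description of the cycle as a multi-valued graph, and an induction on the multiplicity which combines unique continuation with a degree argument.

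The second method is that of Almgren \cite{Alm} and Chang \cite{Ch}, based on center manifolds and the frequency function. De Lellis, Spadaro and Spolaor \cite{DSS0,DSS1,DSS2,DSS3} carried it out for a class of currents that includes all semi-calibrated $2$-cycles, and in particular those of \cite{B1}. We know of no proof of the theorem of \cite{B1} other than these two.\footnote{Recent applications, such as \cite{Ca}, still quote \cite{RT} and \cite{DSS3} for the regularity of pseudo-holomorphic and semi-calibrated $2$-cycles.} Here we give a proof that uses none of the constructions just listed.

\medskip

\textbf{Setting and main result}. Manifolds, metrics, forms and almost complex structures are smooth. A contact form on a five-dimensional manifold $\mathcal{M}$ is a one-form $\alpha$ such that $\alpha\wedge(d\alpha)^2$ vanishes nowhere. Its kernel $H$ is the \textit{horizontal distribution}, and a two-dimensional submanifold tangent to $H$ is a \textit{Legendrian curve}. Let $J$ be an endomorphism of $H$ with $J^2=-Id$. An oriented $2$-plane is \textit{$J$-invariant and positively oriented} if it is of the form $v\wedge Jv$ with $v\in H$.

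An \textbf{integral $2$-cycle} $C$ is a two-dimensional integer multiplicity rectifiable current, of locally finite mass, with $\p C=0$ (see \cite{F}, \cite{S}). A point of $\spt C$ is \textit{regular} if, near that point, $C$ is a constant integer multiple of a smooth embedded oriented surface. The other points of $\spt C$ are \textit{singular}; they form a closed set.

A \textbf{semi-calibration} on a Riemannian manifold is a two-form $\om$, not necessarily closed, such that $\om(v,w)\le|v||w|$ for all $v,w$. The cycle $C$ is \textit{semi-calibrated} by $\om$ if $\om$ takes the value $1$ on almost all of its oriented unit tangent $2$-vectors.

The following is the main theorem of \cite{B1}.

\begin{thm}
\label{thm:main}
Let $(\mathcal{M},\alpha)$ be a contact $5$-manifold, and let $J$ be an almost complex structure on $H=\ker\alpha$ with $d\alpha(Jv,v)=0$ for all $v\in H$. Let $C$ be an integral $2$-cycle in $\mathcal{M}$ whose approximate tangent planes are $\mathcal{H}^2$-almost everywhere $J$-invariant and positively oriented.

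Then the singular set of $C$ is locally finite. Outside it, $C$ is given by integration over a smooth Legendrian curve, with locally constant multiplicity.
\end{thm}

\begin{oss}
The orientation is part of the hypothesis in \cite{B1}. The journal version says so explicitly. The arXiv version leaves it implicit, by identifying the $J$-invariant planes with the planes calibrated by a two-form (section 2.3 there).
\end{oss}

The contact condition plays no role in our argument, which yields the more general statement below. This is case (b) of \cite[Theorem 0.2]{DSS3}, for smooth data.

\begin{thm}
\label{thm:semi}
The singular set of a semi-calibrated integral $2$-cycle in a Riemannian manifold is locally finite.
\end{thm}

The idea is to approximate the density $\Theta(x)$ of $C$ by the smooth functions
\[
f_\eps(x)=\frac{1}{2\pi L}\int\frac{d\|C\|(y)}{|x-y|^2+\eps^2},\qquad L=\log\frac1\eps ,
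\]
suitably localized. The first variation formula bounds the Dirichlet energy of $f_\eps$ on $C$ by a double integral of the squared angle between the tangent planes at $x$ and at $y$. These planes behave like complex lines, so the squared angle is, up to a small error, a Jacobian of the difference map $(x,y)\mapsto y-x$. The double integral can therefore be estimated by \textbf{Stokes' theorem on $C\times C$}.

We use this estimate twice. With an arbitrary cut-off it shows that the energy of $f_\eps$ is bounded. This is enough to reduce to multiplicity one and to find a sphere that contains no singular point. With a cut-off that varies only near this sphere, it shows that the energy inside is $O(1/L)$. Each singular point requires a fixed multiple of $1/L$, so there are finitely many.

Several ingredients have well-known sources. Positivity of intersections underlies \cite{Ta}, \cite{RT}, \cite{BR} and \cite{B1}; here, in an averaged form, the cycle is compared with itself instead of with a foliation. Passing to the product and regularizing a plurisubharmonic weight along the diagonal are classical devices for positive currents in complex manifolds, see \cite[Chapter III]{D}. Our double integral is a nonlocal Sobolev energy of the Gauss map, of the type studied in \cite{BBM}. The pointwise bound in section \ref{count} is a variant of the mean value inequality of Michael and Simon \cite{MS}, and we exploit it by standard capacity arguments.

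\medskip

Section \ref{forms} reduces both theorems to a Euclidean statement and lists the classical facts we need. Section \ref{proof} contains the proof, and section \ref{final} some examples and comments.

\section{Semi-calibrations and first variation}
\label{forms}

The material of this section is known. See \cite[section 2.3]{B1} for the passage from $J$ to a two-form, \cite{B2} for the skew endomorphism attached to a semi-calibration, and \cite{DSS0,DSS1} for the Euclidean reduction and the first variation.

\subsection{From $J$ to a semi-calibration}

In the setting of theorem \ref{thm:main}, take any metric $g_0$ on $H$ and put $g(v,w)=g_0(v,w)+g_0(Jv,Jw)$. Extend $g$ to a Riemannian metric on $\mathcal{M}$, and extend $J$ by zero on $H^\perp$. Then $J$ is skew-adjoint and $|Jv|\le|v|$, with equality on $H$. Hence $\om(v,w)=g(Jv,w)$ is a semi-calibration, and it semi-calibrates $C$. On the regular part of $C$ the tangent planes are horizontal almost everywhere, hence everywhere. So theorem \ref{thm:main} follows from theorem \ref{thm:semi}.

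\subsection{From a semi-calibration to the mean curvature}
\label{eucl}

Theorem \ref{thm:semi} is local. By \cite{N} we may embed a neighbourhood of a given point isometrically in some $\R^n$. For $x$ in the embedded manifold, define a skew endomorphism $J_x$ of $\R^n$ by $\langle J_xv,w\rangle=\om_x(v',w')$, where $v',w'$ are the components of $v,w$ tangent to the manifold. Extend $J$ to a tubular neighbourhood by making it constant on the normal fibres. After a translation and a dilation we have the following situation, where $B_r=B_r(0)$.

\medskip

\textit{The given point is the origin. On a neighbourhood of $\overline{B}_{10}\subset\R^n$ we have an integral $2$-cycle $C$ and a smooth field $J$ of skew endomorphisms with $|J_xv|\le|v|$. For $\|C\|$-almost every $x$, every positive orthonormal basis $e_1,e_2$ of the tangent plane $T_x$ of $C$ satisfies}
\begin{equation}
\label{eq:J}
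J_xe_1=e_2,\qquad J_xe_2=-e_1 .
\end{equation}

Indeed, (\ref{eq:J}) follows from $\langle J_xe_1,e_2\rangle=1$ and $|J_xv|\le|v|$. Thus $J_x$ makes $T_x$ a complex line. We must show that some ball $B_r$ contains only finitely many singular points.

We write $\mu$ for the restriction of the mass measure $\|C\|$ to $B_3$, and $P_x$, $P_x^\perp$ for the orthogonal projections onto $T_x$, $T_x^\perp$. The gradient and divergence along $T_x$ are denoted by $\nabla^C$ and $\Div$.

\begin{lem}
\label{lem:var}
There is a bounded vector field $\h$, with $\h(x)\perp T_x$ for $\mu$-almost every $x$, such that
\begin{equation}
\label{eq:var}
\int\Div X\,d\mu=-\int\langle\h,X\rangle\,d\mu\qquad\text{for all }X\in C_c^\infty(B_3,\R^n).
\end{equation}
\end{lem}

\begin{proof}
By (\ref{eq:J}) and the skewness of $J$, the one-form $\psi=\langle JX,\cdot\rangle$ satisfies
\[
d\psi(e_1,e_2)=\langle\p_{e_1}(JX),e_2\rangle-\langle\p_{e_2}(JX),e_1\rangle=\Div X+\langle\h,X\rangle,
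\]
where $\h=(\p_{e_2}J)e_1-(\p_{e_1}J)e_2$. So (\ref{eq:var}) is the identity $C(d\psi)=0$. For fixed $e_1,e_2$, the function $y\mapsto\langle J_ye_1,e_2\rangle$ attains its maximum $1$ at $y=x$. Hence every first derivative of $J$ at $x$, being skew, maps $T_x$ into $T_x^\perp$. This gives $\h(x)\perp T_x$.
\end{proof}

\subsection{Three classical facts}

By lemma \ref{lem:var}, the integral varifold associated with $C$ has bounded mean curvature; the same computation applies on all of $B_{10}$. We use the following results.

\medskip

\textbf{Monotonicity formula} (\cite[\S17]{S}). For every $x\in B_3$ the density $\Theta(x)=\lim_{t\to0}\mu(B_t(x))/(\pi t^2)$ exists. It equals the multiplicity of $C$, a positive integer, $\mu$-almost everywhere. There is a constant $K$ such that, for all $x\in B_3$ and $t>0$,
\begin{equation}
\label{eq:mon}
\mu(B_t(x))\le Kt^2,\qquad\int\frac{|P_y^\perp(y-x)|^2}{|y-x|^4}\,d\mu(y)\le K .
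\end{equation}

\textbf{Constancy theorem} (\cite[4.1.31]{F}). In an open set where $\spt C$ is a connected oriented embedded $C^1$ surface, $C$ is a constant multiple of that surface. In particular, whether a point is regular depends only on $\spt C$.

\medskip

\textbf{Allard's theorem} (\cite{All}, \cite[Theorem 24.2]{S}). There is $\gamma=\gamma(n)>0$ such that $\spt C$ is an embedded $C^{1,1/2}$ surface near each of its points with $\Theta<1+\gamma$.

\medskip

Near such a point the multiplicity is constant. Writing the surface as a graph of small slope, (\ref{eq:var}) becomes the prescribed mean curvature system, whose right-hand side is a smooth function of the point and of the tangent plane. By Schauder theory the graph is smooth. Therefore
\begin{equation}
\label{eq:gap}
\Theta(x)\ge1+\gamma\qquad\text{at every singular point }x\in B_3 .
\end{equation}

\section{Proof of theorems \ref{thm:main} and \ref{thm:semi}}
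\label{proof}

For $0<\eps<1/3$ and $x,y\in B_3$ we set
\[
L=\log\frac1\eps>1,\qquad\ell=|x-y|,\qquad\rho=\sqrt{\ell^2+\eps^2}.
\]
The letter $K$ denotes positive constants that do not depend on $\eps$, $x$ or $y$. They may depend on $C$, on $J$ and on the cut-off functions in use. Double integrals are taken with respect to $\mu\otimes\mu$, for which the diagonal is a null set. Summing the first bound in (\ref{eq:mon}) over dyadic annuli gives
\begin{equation}
\label{eq:int}
\int\frac{d\mu(y)}{\ell^{3/2}}\le K,\qquad\int\frac{d\mu(y)}{\rho^2}\le KL,\qquad\int\frac{\eps\,d\mu(y)}{\rho^3}\le K .
\end{equation}

We need the angle between two tangent planes, and the angle they make with the chord:
\[
\tau=\max_{e\in T_x,\,|e|=1}|P_y^\perp e|,\qquad\sigma=\frac{|P_x^\perp(y-x)|+|P_y^\perp(y-x)|}{\ell}.
\]
Here $\tau$ is the sine of the largest principal angle between $T_x$ and $T_y$. Both $\tau$ and $\sigma$ are bounded and symmetric in $x$ and $y$. Integrating the second bound in (\ref{eq:mon}) with respect to $x$ gives
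\begin{equation}
\label{eq:sigma}
\iint\frac{(\sigma+\ell)^2}{\ell^2}\le K .
\end{equation}

\subsection{Positivity on $C\times C$}

The key estimate is the following.

\begin{Prop}
\label{Prop:tilt}
{\rm(i)} We have $\displaystyle\iint_{B_1\times B_3}\frac{\tau^2}{\rho^4}\le KL^2$.

{\rm(ii)} If $0<r<1$ and $\p B_r$ contains no singular point, then $\displaystyle\iint_{B_r\times B_3}\frac{\tau^2}{\rho^4}\le KL$, where $K$ may depend on $r$.
\end{Prop}

Let $\om_0$ be the standard K\"ahler form of $\C^n$ and let $\Om=\frac12\om_0\wedge\om_0$. On an oriented Euclidean $4$-space we identify a $4$-form with its value on a positive orthonormal basis. We first check that a nearly complex linear map pulls $\Om$ back to a nearly positive form.

\begin{lem}
\label{lem:lin}
Let $V$ be a Hermitian space of complex dimension $2$, with its complex orientation. Let $\Lambda:V\to\C^n$ be complex linear, with singular values $s_1\ge s_2$. If $S:V\to\C^n$ is real linear and $\|S-\Lambda\|\le\eta$, then
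\[
S^*\Om\ge\tfrac12s_1^2s_2^2-3\eta^2(2s_1+\eta)^2 .
\]
\end{lem}

\begin{proof}
Choose a unitary basis $u_1,u_2$ such that $\Lambda u_1,\Lambda u_2$ are Hermitian orthogonal, of lengths $s_1,s_2$, and evaluate on $u_1,iu_1,u_2,iu_2$. Put $p=s_1s_2$ and $q=\eta(s_1+s_2+\eta)$. Then $\Lambda^*\Om=p^2$. By multilinearity and Wirtinger's inequality $|\Om(v_1,\dots,v_4)|\le|v_1|\cdots|v_4|$,
\[
|S^*\Om-\Lambda^*\Om|\le(s_1+\eta)^2(s_2+\eta)^2-p^2=2pq+q^2\le\tfrac12p^2+3q^2 .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of proposition \ref{Prop:tilt}}]
\textit{Step 1: the difference map}. Define real linear maps $A_x:\R^n\to\C^n$ and a smooth map $\Phi:B_3\times B_3\to\C^n$ by
\[
A_xv=\frac{v-iJ_xv}{\sqrt2},\qquad\Phi(x,y)=A_x(y-x).
\]
We have $|v|/\sqrt2\le|A_xv|\le|v|$. By (\ref{eq:J}), the restriction of $A_x$ to the complex line $T_x$ is a complex linear isometry.

Fix two points $x\ne y$ at which (\ref{eq:J}) holds, and put $z=\Phi(x,y)$, so that $\ell/\sqrt2\le|z|\le\ell$. Let $S$ be the restriction of $D\Phi(x,y)$ to the Hermitian space $V=T_x\times T_y$, that is, $S(v,w)=A_x(w-v)+(\p_vA)(y-x)$. The map
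\[
\Lambda(v,w)=A_yw-A_xv
\]
is complex linear on $V$, and $\|S-\Lambda\|\le K\ell$. Its singular values satisfy $1\le s_1\le\sqrt2$ and
\begin{equation}
\label{eq:s2}
\tau/2\le s_2\le\tau+K\ell .
\end{equation}
For the upper bound, evaluate $\Lambda$ on $(v,P_yv)$, with $v\in T_x$ a unit vector. For the lower bound, let $(v,w)\in V$ be a unit vector; by symmetry we may assume $|v|^2\ge\frac12$. Since $v,J_xv$ is an orthogonal basis of $T_x$ and $w,J_yw\in T_y$,
\[
2|\Lambda(v,w)|^2=|w-v|^2+|J_yw-J_xv|^2\ge|P_y^\perp v|^2+|P_y^\perp J_xv|^2\ge\tau^2|v|^2\ge\frac{\tau^2}2 .
\]

Let $\Pi$ be the orthogonal projection of $\C^n$ onto $(\C z)^\perp$. For a unit vector $a\in\C^n$ we have $|\Pi a|=\dist(z,\C a)/|z|$, both sides being the sine of the angle between the complex lines $\C a$ and $\C z$. Now $z$ lies within $\sigma\ell$ of the complex line $A_xT_x$. Since $|z-A_y(y-x)|\le K\ell^2$, it also lies within $\sigma\ell+K\ell^2$ of the complex line $A_yT_y$. Therefore
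\begin{equation}
\label{eq:Pi}
\|\Pi\Lambda\|+\|\Pi S\|\le K(\sigma+\ell).
\end{equation}
Applying lemma \ref{lem:lin} to $S,\Lambda$ and then to $\Pi S,\Pi\Lambda$, we obtain
\begin{equation}
\label{eq:pos}
S^*\Om\ge\frac{\tau^2}{8}-K\ell^2,\qquad(\Pi S)^*\Om\ge-K\ell^2(\sigma+\ell)^2 .
\end{equation}

\medskip

\textit{Step 2: a three-form on $\C^n$}. Let $\lambda$ be the one-form $\lambda_z=\om_0(z,\cdot)$, so that $d\lambda=2\om_0$. With $\delta=1/L\in(0,1)$, define the smooth form
\[
\beta=W\,\lambda\wedge\om_0,\qquad W=(|z|^2+\eps^2)^{2\delta-2}.
\]
At a point $z\ne0$ we have $\om_0=|z|^{-1}d|z|\wedge\lambda+\Pi^*\om_0$. Consequently
\begin{equation}
\label{eq:split}
\lambda\wedge\om_0=\lambda\wedge\Pi^*\om_0,\qquad d|z|^2\wedge\lambda\wedge\om_0=2|z|^2(\Om-\Pi^*\Om).
\end{equation}
Since $d(\lambda\wedge\om_0)=4\Om$, it follows that
\begin{equation}
\label{eq:dbeta}
d\beta=4W\big(\kappa\,\Om+(1-\kappa)\,\Pi^*\Om\big),\qquad\kappa=\frac{\eps^2+\delta|z|^2}{\eps^2+|z|^2}.
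\end{equation}

Take $z=\Phi(x,y)$, so that $\rho^2/2\le|z|^2+\eps^2\le\rho^2$. The choice of $\delta$ gives $\eps^{4\delta}=\exp(-4)$, and hence
\[
\frac1{K\rho^4}\le W\le\frac K{\rho^4},\qquad\frac1L\le\kappa\le\min\Big\{1,\frac1L+\frac{2\eps^2}{\rho^2}\Big\}.
\]
From (\ref{eq:pos}) and (\ref{eq:dbeta}) we get, on $V$,
\begin{equation}
\label{eq:lower}
\Phi^*d\beta\ge\frac{\tau^2}{KL\rho^4}-K\Big(\frac1{L\rho^2}+\frac{\eps^2}{\rho^4}+\frac{(\sigma+\ell)^2}{\ell^2}\Big).
\end{equation}
By (\ref{eq:int}) and (\ref{eq:sigma}), the double integral of the expression in brackets is at most $K$.

We also have
\begin{equation}
\label{eq:upper}
\big|(\Phi^*\beta)|_V\big|\le K\,\frac{(\tau+\ell)(\sigma+\ell)}{\rho^3}.
\end{equation}
To see this, evaluate $\Phi^*\beta$ on three distinct vectors of the basis $u_1,iu_1,u_2,iu_2$ associated with $\Lambda$ in lemma \ref{lem:lin}. By (\ref{eq:split}) the result is a sum of three terms $\pm W\lambda(Sa)\,\om_0(\Pi Sb,\Pi Sc)$, where $a,b,c$ are these vectors in some order. One of them is $u_2$ or $iu_2$, and contributes a factor $K(\tau+\ell)$ by (\ref{eq:s2}). Of the remaining two, at least one is acted on by $\Pi S$, and contributes a factor $K(\sigma+\ell)$ by (\ref{eq:Pi}). Since $\|S\|\le K$ and $|\lambda|=|z|\le\rho$, we obtain (\ref{eq:upper}).

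\medskip

\textit{Step 3: Stokes' theorem}. The product current $C\times C$ has mass measure $\mu\otimes\mu$ in $B_3\times B_3$, and its tangent space is $T_x\times T_y$ with the complex orientation. It has no boundary, by Fubini's theorem and $\p C=0$ (see \cite[4.1.8]{F}).

Put $r=1$ in case (i). Choose $\phi\in C_c^\infty(B_3)$, with $0\le\phi\le1$, equal to $1$ on a neighbourhood of $\overline B_r$. Let $\chi(x,y)=\phi(x)\phi(y)$ and
\[
E=\iint\chi^2\,\frac{(\tau+\ell)^2}{\rho^4},\qquad I=\iint\chi\,|\nabla\chi|\,\frac{(\tau+\ell)(\sigma+\ell)}{\rho^3}.
\]
Both are finite, because $\rho\ge\eps$. If $x\in B_r$ and $\chi(x,y)\ne1$, then $\ell$ is bounded from below. So the integral in the statement is at most $E+K$, and it suffices to bound $E$.

The identity $(C\times C)\big(d(\chi^2\Phi^*\beta)\big)=0$ reads
\[
\iint\chi^2\,\Phi^*d\beta=-2\iint\chi\,d\chi\wedge\Phi^*\beta .
\]
Inserting (\ref{eq:lower}) and (\ref{eq:upper}), and using $\iint\ell^2/\rho^4\le KL$, we find
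\begin{equation}
\label{eq:main}
E\le KL\,(1+I).
\end{equation}

By the Cauchy--Schwarz inequality and (\ref{eq:sigma}), $I\le K\sqrt E$. Hence (\ref{eq:main}) gives $E\le KL^2$, which proves (i).

In case (ii), since the singular set is closed, we can choose $\phi$ so that $Z=\spt\nabla\phi\cap\spt C$ is a compact set of regular points. If $x$ or $y$ lies in $Z$, then $\tau+\sigma\le K\ell$. This follows from Taylor's formula on the smooth surface when $\ell$ is small, and is trivial otherwise. Hence $I\le K\iint\ell^{-1}\le K$ by (\ref{eq:int}), and (\ref{eq:main}) gives $E\le KL$.
\end{proof}

\subsection{The regularized density}

Fix $\zeta\in C_c^\infty(B_3)$, with $0\le\zeta\le1$ and $\zeta=1$ on $B_2$, and define the smooth functions
\[
f_\eps(x)=\frac1{2\pi L}\int\frac{\zeta(y)}{\rho^2}\,d\mu(y)=\frac1{\pi L}\int_0^\infty\frac{t\,(\zeta\mu)(B_t(x))}{(t^2+\eps^2)^2}\,dt .
\]
At every point $x\in B_1$ we have
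\begin{equation}
\label{eq:f}
0\le f_\eps(x)\le K,\qquad|\nabla f_\eps(x)|\le\frac K{\eps L},\qquad\lim_{\eps\to0}f_\eps(x)=\Theta(x).
\end{equation}
The two bounds follow from (\ref{eq:int}). The limit follows from the second expression for $f_\eps$, since $(\zeta\mu)(B_t(x))=(\pi\Theta(x)+o(1))t^2$ as $t\to0$, and $\int_0^a t^3(t^2+\eps^2)^{-2}dt=L+O(1)$ for each fixed $a>0$.

\begin{Prop}
\label{Prop:energy}
{\rm(i)} We have $\displaystyle\int_{B_1}|\nabla^Cf_\eps|^2d\mu\le K$.

{\rm(ii)} If $0<r<1$ and $\p B_r$ contains no singular point, then $\displaystyle\int_{B_r}|\nabla^Cf_\eps|^2d\mu\le\frac KL$, where $K$ may depend on $r$.
\end{Prop}

\begin{proof}
Fix $x\in B_1$ at which $T_x$ exists, and a unit vector $e\in T_x$. Then
\[
2\pi L\,\p_ef_\eps(x)=\int\zeta\,\frac{2\langle e,y-x\rangle}{\rho^4}\,d\mu(y).
\]
Split $e=P_ye+P_y^\perp e$, and rewrite the contribution of $P_ye$ by applying (\ref{eq:var}) to $X(y)=\zeta(y)\rho^{-2}e$. Since $\h(y)\perp T_y$, the result is
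\[
2\pi L\,\p_ef_\eps(x)=\int\zeta\,\Big\langle\frac{P_y^\perp e}{\rho^2},\ \frac{2P_y^\perp(y-x)}{\rho^2}+\h\Big\rangle\,d\mu(y)+\int\frac{\langle P_ye,\nabla\zeta\rangle}{\rho^2}\,d\mu(y).
\]
The last integral is bounded, because $\rho\ge1$ on $\spt\nabla\zeta$. In the first one, $|P_y^\perp e|\le\tau$, and the second entry of the scalar product is bounded in $L^2(\mu)$ by (\ref{eq:mon}). The Cauchy--Schwarz inequality yields
\[
|\nabla^Cf_\eps(x)|^2\le\frac K{L^2}\Big(1+\int\frac{\tau^2}{\rho^4}\,d\mu(y)\Big).
\]
Now integrate in $x$ and apply proposition \ref{Prop:tilt}.
\end{proof}

\subsection{Counting the singular points}
\label{count}

\begin{proof}[\textbf{Proof of theorem \ref{thm:semi}}]
\textit{Step 1: reduction to multiplicity one}. Let $G:\R\to\R$ be a smooth function that equals $1/m$ on a neighbourhood of each positive integer $m$. By (\ref{eq:f}), we have $G(f_\eps)\to1/\Theta$ and $G'(f_\eps)\to0$, boundedly and $\mu$-almost everywhere in $B_1$. Let $\psi$ be a smooth one-form with compact support in $B_1$. Since $\p C=0$,
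\begin{align*}
\big|C\big(G(f_\eps)\,d\psi\big)\big|&=\big|C\big(G'(f_\eps)\,df_\eps\wedge\psi\big)\big|\\
&\le\sup|\psi|\;\|G'(f_\eps)\|_{L^2(B_1,\mu)}\,\|\nabla^Cf_\eps\|_{L^2(B_1,\mu)}.
\end{align*}
The right-hand side tends to $0$ by proposition \ref{Prop:energy} (i). The left-hand side tends to $|C_0(d\psi)|$, where $C_0$ is obtained from $C$ by replacing the multiplicity with $1$.

Thus $C_0$ is an integral cycle in $B_1$, and it satisfies (\ref{eq:J}). It has the same support as $C$, hence the same singular points. We replace $C$ by $C_0$ and dilate, so as to be again in the situation of section \ref{eucl}. From now on all notation refers to this new cycle, for which
\begin{equation}
\label{eq:one}
f_\eps\to1\qquad\text{boundedly and $\mu$-almost everywhere in }B_1 .
\end{equation}

\medskip

\textit{Step 2: a lower bound at singular points}. Put $w_\eps=|f_\eps-1|\,|\nabla^Cf_\eps|$. We claim that, if $x$ is singular and $B_s(x)\subset B_1$, then
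\begin{equation}
\label{eq:cost}
\liminf_{\eps\to0}\int_{B_s(x)}\frac{w_\eps(y)}{\rho}\,d\mu(y)\ge c_0:=\frac{\pi\gamma^2}4 .
\end{equation}
Take $\xi\in C_c^\infty(B_s(x))$, with $0\le\xi\le1$ and $\xi=1$ near $x$, and let $u=\xi\,(f_\eps-1)^2$. We apply (\ref{eq:var}) to $X(y)=u(y)\,(y-x)/\rho^2$. Since
\[
\Div\frac{y-x}{\rho^2}=\frac2{\rho^2}-\frac{2|P_y(y-x)|^2}{\rho^4}\ge\frac{2\eps^2}{\rho^4},
\]
and $\rho^4\le4\eps^4$ on $B_\eps(x)$, we obtain
\begin{align*}
\frac1{2\eps^2}\int_{B_\eps(x)}u\,d\mu&\le\int\frac{|\nabla^Cu|+|\h|\,u}{\rho}\,d\mu\\
&\le2\int_{B_s(x)}\frac{w_\eps}\rho\,d\mu+\int_{B_1}\big(|\nabla\xi|+|\h|\big)\frac{(f_\eps-1)^2}{\ell}\,d\mu .
\end{align*}
The last integral tends to $0$ by (\ref{eq:one}), (\ref{eq:int}) and dominated convergence. By (\ref{eq:f}) we have $|f_\eps-f_\eps(x)|\le K/L$ on $B_\eps(x)$, so the left-hand side tends to $\frac\pi2\Theta(x)(\Theta(x)-1)^2$. By (\ref{eq:gap}) this is at least $2c_0$, which proves (\ref{eq:cost}).

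\medskip

\textit{Step 3: a sphere without singular points}. By H\"older's inequality, (\ref{eq:one}) and proposition \ref{Prop:energy} (i),
\[
\|w_\eps\|_{L^{3/2}(B_1,\mu)}\le\|f_\eps-1\|_{L^6(B_1,\mu)}\,\|\nabla^Cf_\eps\|_{L^2(B_1,\mu)}\longrightarrow0 .
\]
For $0<r<1$ define
\[
F_\eps(r)=\int_{B_1}\frac{w_\eps(y)^{3/2}}{\big||y|-r\big|^{3/4}}\,d\mu(y).
\]
By Fubini's theorem, $\int_0^1F_\eps\,dr\le8\int_{B_1}w_\eps^{3/2}d\mu\to0$. So there are a radius $r\in(0,1)$ and a sequence $\eps_k\to0$ such that $F_{\eps_k}(r)\to0$.

If $|x|=r$, then $\rho\ge\ell\ge\big||y|-r\big|$. H\"older's inequality and (\ref{eq:int}) give
\[
\int_{B_1}\frac{w_\eps}{\rho}\,d\mu(y)\le F_\eps(r)^{2/3}\Big(\int\frac{d\mu(y)}{\ell^{3/2}}\Big)^{1/3}\le KF_\eps(r)^{2/3}.
\]
This tends to $0$ along $\eps_k$. In view of (\ref{eq:cost}), $\p B_r$ contains no singular point.

\medskip

\textit{Step 4: conclusion}. Fix this $r$. Let $x_1,\dots,x_N$ be distinct singular points in $B_r$, and choose $s$ so that the balls $B_s(x_j)$ are disjoint and contained in $B_r$. By (\ref{eq:cost}), the Cauchy--Schwarz inequality and the bounds $\int\rho^{-2}d\mu\le KL$ and $|f_\eps-1|\le K$,
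\[
c_0^2\le K\liminf_{\eps\to0}\,L\int_{B_s(x_j)}|\nabla^Cf_\eps|^2\,d\mu ,
\]
with $K$ independent of $x_j$ and $s$. Summing over $j$,
\[
Nc_0^2\le K\liminf_{\eps\to0}\,L\int_{B_r}|\nabla^Cf_\eps|^2\,d\mu .
\]
The right-hand side does not depend on the chosen points, and it is finite by proposition \ref{Prop:energy} (ii). Hence $B_r$ contains only finitely many singular points. The origin was an arbitrary point of the manifold, so theorem \ref{thm:semi} is proved, and with it theorem \ref{thm:main}.
\end{proof}

\section{Final remarks}
\label{final}

\textbf{Examples}.

\medskip

$\bullet$ Let $C$ be the sum of the two coordinate axes of $\C^2$. On $\spt C\cap B_1$ one computes
\[
f_\eps(x)=1+\frac1{2L}\log\frac1{|x|^2+\eps^2}+O\Big(\frac1L\Big).
\]
This is the usual logarithmic cut-off, decreasing from $2$ at the node to $1$ away from it. Its energy is of order $1/L$, so the orders in part (ii) of propositions \ref{Prop:tilt} and \ref{Prop:energy} cannot be improved.

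\medskip

$\bullet$ Theorem \ref{thm:semi} applies to the Special Legendrian cycles in $S^5$ of \cite{BR}. It also applies to positive $(1,1)$ integral cycles in any almost complex manifold, since these are semi-calibrated by the fundamental form of any Hermitian metric. In particular it gives the isolatedness of singularities proved in \cite{RT}.

\medskip

\textbf{Scope of the method}. Beyond lemma \ref{lem:var}, the complex structure of the tangent planes is used only in proposition \ref{Prop:tilt}, where it provides the sign in (\ref{eq:pos}). We have no substitute for this sign for a general area-minimizing current, so the argument does not cover the other cases treated in \cite{Ch} and \cite{DSS3}. Nor does it give the description of the branches near a singular point obtained in those papers, which is not part of theorem \ref{thm:main}.

\end{document}
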